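\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RK}{\mathrm K}
\newcommand{\rk}{\mathrm k}
\newcommand{\RE}{\mathrm E}
\newcommand{\RH}{\mathrm H}
\newcommand{\RM}{\mathrm M}
\newcommand{\RN}{\mathrm N}
\newcommand{\RD}{\mathrm D}
\newcommand{\od}{\mathrm d}
\newcommand{\Lf}{\mathrm L_{\mathrm f}}
\newcommand{\BLf}{\mathbb L_{\mathrm f}}
\newcommand{\cp}{\mathrm c^+}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CO}{\mathcal O}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
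\numberwithin{equation}{section}

\begin{document}

\title[The Harder--Schappacher relation]{On the Harder--Schappacher relation for Hecke characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the relation, predicted by Deligne's conjecture, between a critical Hecke L-value and its counterpart over the maximal CM subfield. It uses neither Eisenstein cohomology nor the main theorem of complex multiplication.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deligne \cite{De79} predicted that a critical value of a motivic L-function equals a period times an element of the coefficient field. For algebraic Hecke characters this is now a theorem. The last open case, that of finite extensions of CM fields, was settled by Kufner \cite{Ku24} and again by Jin, Liu and Sun \cite{JLS}. This paper gives a much shorter proof of the main theorem of \cite{JLS}.

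For a number field $\RK$, let $\CO_\RK$, $\A_\RK$, $\A_{\RK,\mathrm f}$ and $\CE_\RK$ be its integers, ad\`eles, finite ad\`eles and complex embeddings. Let $\chi:\A_\RK^\times\to\RE^\times$ be an algebraic Hecke character with values in a number field $\RE$. Thus $\chi$ is a locally constant homomorphism, and each $\rho\in\CE_\RE$ has an infinity type $\mu\in\Z^{\CE_\RK}$ such that
\begin{equation}\label{type}
\rho(\chi(\lambda))=\lambda^\mu:=\prod_{\tau\in\CE_\RK}\tau(\lambda)^{\mu_\tau}\qquad(\lambda\in\RK^\times).
\end{equation}
Write $\chi(\mathfrak p)$ for the value of $\chi$ on a uniformizer at an unramified prime $\mathfrak p$. The product over these primes
\[
\Lf(s,{}^\rho\chi):=\prod_{\mathfrak p}\bigl(1-\rho(\chi(\mathfrak p))\,\RN\mathfrak p^{-s}\bigr)^{-1}
\]
continues meromorphically to $\C$, and $\BLf(s,\chi):=\{\Lf(s,{}^\rho\chi)\}_\rho$ takes values in $\RE\otimes_\Q\C=\C^{\CE_\RE}$. The character $\chi$ is critical if the gamma factors on both sides of the functional equation are finite at $s=0$. In that case the motive $\RM(\chi)$ of $\chi$, which exists and is unique up to isomorphism \cite[Theorems I.4.1 and I.5.1]{Sc88}, has a Deligne period
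\[
\cp(\chi)=\{\cp({}^\rho\chi)\}_\rho\in(\RE\otimes_\Q\C)^\times,
\]
well defined modulo $\RE^\times$. Deligne's prediction reads as follows.

\begin{conj}\label{deligne}
If $\chi$ is critical, then $\BLf(0,\chi)/\cp(\chi)\in\RE$.
\end{conj}

A field with a critical character is totally real or contains a CM field. The totally real case is due to Siegel and Klingen \cite{Si70,Kl62}, and the case of CM fields to Blasius \cite{Bl86}. Harder and Schappacher \cite{HS85} proposed to reduce the remaining case to Blasius's theorem through the following relation, which is our main theorem.

\begin{thm}\label{main}
Let $\RK$ be a number field containing a CM field, and let $\rk$ be its maximal CM subfield. Let $\chi$ be a critical algebraic Hecke character of $\RK$ with values in $\RE$, and put $\check\chi:=\chi|_{\A_\rk^\times}$. Then
\begin{equation}\label{quotient}
\frac{\cp(\check\chi)}{\cp(\chi)}\cdot\frac{\BLf(0,\chi)}{\BLf(0,\check\chi)}\in\RE\subset\RE\otimes_\Q\C.
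\end{equation}
\end{thm}

For $\RK=\rk$ the quotient of L-values is read as $1$. Otherwise its denominator is invertible (Section \ref{sec:char}).

Harder \cite{Har87} supplied the theory needed when $n:=[\RK:\rk]$ equals $2$. The proof for all $n$ in \cite{JLS} rests on the rationality of Eisenstein cohomology for $\mathrm{GL}_n$ from \cite{JLLS}. Kufner proves Conjecture \ref{deligne} directly, by placing the Eisenstein--Kronecker classes of Kings and Sprang \cite{KS25} in Blasius's reflex motive.

We take from Kings and Sprang the idea of recovering the L-value from an equivariant coherent cohomology class, determined by its residues, on an abelian variety with some torsion points removed. We do not use any theorem of \cite{Bl86,Har87,JLLS,JLS,KS25,Ku24}. Three observations make the argument short.
\begin{itemize}
\item The numerator and the denominator can be computed on $B^n$ and on $B$, for a single abelian variety $B$ with complex multiplication by $\rk$. An automorphism of $\C$ multiplies them by the same factor, up to an explicit sign. This factor cancels, so it never has to be identified. Hence the main theorem of complex multiplication and the reflex motive are not needed.
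\item For a suitable test function, the class exists and is unique simply because translations act trivially on the cohomology of the structure sheaf. This replaces the study of the completed Poincar\'e bundle.
\item The integrand of Hecke's theta integral is one component of a closed form, which represents the class. It treats all critical values at once, including central ones.
\end{itemize}
Our closed form is a variant of the Gaussian forms that Bergeron, Charollois and Garc\'ia \cite{BCG23} derive from the Mathai--Quillen formalism over imaginary quadratic fields. The sign $\varepsilon(\sigma,\Phi)$ below already occurs in \cite{Ku24}, where it arises from conjugating the classes of \cite{KS25}.

We prove no integrality statement, and deducing Conjecture \ref{deligne} from Theorem \ref{main} still requires Blasius's theorem.

\section{Algebraic Hecke characters and periods}

From now on $\RK$, $\rk$ and $\chi$ are as in Theorem \ref{main}. Put $n:=[\RK:\rk]$ and $g:=[\RK:\Q]/2$. We allow $n=1$, so that all constructions apply to $(\rk,\check\chi)$ as well.

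\subsection{Algebraic Hecke characters}\label{sec:char}

Let $\rho\in\CE_\RE$, with infinity type $\mu$. By \cite[Chapter 0, Section 3]{Sc88}, $\mu_\tau$ depends only on $\tau|_\rk$, and the weight $\ell:=\mu_\tau+\mu_{\bar\tau}$ does not depend on $\tau$. Up to an exponential, the gamma factor at the place $\{\tau,\bar\tau\}$ is $\Gamma(s-\min\{\mu_\tau,\mu_{\bar\tau}\})$. So criticality means that
\[
\Phi:=\{\tau\in\CE_\RK:\mu_\tau<0\}
\]
contains exactly one embedding for each archimedean place. It is the preimage of a CM type $\check\Phi$ of $\rk$. The character $\check\chi$ has infinity type $\check\mu_\iota=\sum_{\tau|_\rk=\iota}\mu_\tau$, so it is critical, with $\check\Phi$ in the role of $\Phi$.

The number $\Lf(0,{}^\rho\check\chi)$ is the value at $-n\ell/2$ of the L-function of a unitary Hecke character. If $n>1$, this point lies outside the open critical strip, so it is not a zero of the complete L-function. The gamma factor is finite there, and hence $\Lf(0,{}^\rho\check\chi)\neq0$.

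For $\sigma\in\Aut(\C)$, replacing $\rho$ by $\sigma\rho$ replaces $\Phi$ by $\sigma\Phi$ and $\mu$ by $\sigma\mu$, where $(\sigma\mu)_{\sigma\tau}:=\mu_\tau$. Order the archimedean places of each number field once and for all. This orders both $\Phi$ and $\sigma\Phi$. Let
\[
\varepsilon(\sigma,\Phi)\in\{\pm1\}
\]
be the sign of the bijection $\Phi\to\sigma\Phi$, $\tau\mapsto\sigma\tau$, of ordered sets.

\subsection{Periods associated to algebraic Hecke characters}

The following period relation is known; see \cite[(12)]{HS85} and \cite[Chapter II, (1.8.11)]{Sc88}. We prove it in the form that we need.

\begin{prp}\label{period}
For all $\rho\in\CE_\RE$ and $\sigma\in\Aut(\C)$,
\[
\sigma\left(\frac{\cp({}^\rho\chi)}{\cp({}^\rho\check\chi)}\right)
=\varepsilon(\sigma,\Phi)\,\varepsilon(\sigma,\check\Phi)\cdot
\frac{\cp({}^{\sigma\rho}\chi)}{\cp({}^{\sigma\rho}\check\chi)}.
\]
\end{prp}

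\begin{proof}
Put $\RM:=\RM(\chi)$. Let $\omega$ be a basis of the rank one $\RE\otimes\RK$-module $\RM_{\mathrm{dR}}$. Its components $\omega_{\rho,\tau}$ form a basis of $\RM_{\mathrm{dR}}\otimes_\Q\C$, and $1\otimes\sigma$ sends $\omega_{\rho,\tau}$ to $\omega_{\sigma\rho,\sigma\tau}$. Choose $\RE$-bases $v_\tau$ of the Betti realizations $\RM_\tau$ with $F_\infty v_\tau=v_{\bar\tau}$, where $F_\infty$ is the infinite Frobenius. The comparison isomorphism sends $v_\tau$ to $\sum_\rho p_{\rho,\tau}\,\omega_{\rho,\tau}$ for some $p_{\rho,\tau}\in\C^\times$.

By definition, $\cp(\chi)$ is the determinant, in $\RE$-bases, of
\[
\Bigl(\bigoplus_\tau\RM_\tau\Bigr)^{F_\infty}\otimes_\Q\C\longrightarrow(\RM_{\mathrm{dR}}/F^0)\otimes_\Q\C.
\]
On the left take the basis $v_\tau+v_{\bar\tau}$, indexed by the ordered places. The vector $\omega_{\rho,\tau}$ has Hodge type $(\mu_\tau,\mu_{\bar\tau})$, so it survives modulo $F^0$ exactly when $\tau\in\Phi$. Let $\delta_\rho$ be the coordinate of $\bigwedge_{\tau\in\Phi}\omega_{\rho,\tau}$ with respect to a fixed $\RE$-basis of $\det_\RE(\RM_{\mathrm{dR}}/F^0)$. Then
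\begin{equation}\label{cplus}
\cp({}^\rho\chi)=\delta_\rho\prod_{\tau\in\Phi}p_{\rho,\tau}
\qquad\text{and}\qquad
\sigma(\delta_\rho)=\varepsilon(\sigma,\Phi)\,\delta_{\sigma\rho}.
\end{equation}

Let $\mathbf 1$ be the unit motive over $\RK$ with coefficients in $\RE$, and put
\[
\check\RM:={\det}_\RE(\Res_{\RK/\rk}\RM)\otimes{\det}_\RE(\Res_{\RK/\rk}\mathbf 1)^{-1}.
\]
By the formula for the determinant of an induced representation, the Galois characters of $\check\RM$ are those of $\RM$ composed with the transfer. In class field theory the transfer corresponds to $\A_\rk^\times\hookrightarrow\A_\RK^\times$. Hence $\check\RM\cong\RM(\check\chi)$.

If $e_1,\dots,e_n$ is a $\rk$-basis of $\RK$, then $\check\RM$ has the de Rham and Betti bases
\[
\textstyle
\bigl(\bigwedge_i e_i\omega\bigr)\otimes\bigl(\bigwedge_i e_i\bigr)^{-1}
\qquad\text{and}\qquad
\check v_\iota:=\bigl(\bigwedge_{\tau|_\rk=\iota}v_\tau\bigr)\otimes\bigl(\bigwedge_{\tau|_\rk=\iota}1_\tau\bigr)^{-1}.
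\]
The vector $\check v_\iota$ does not depend on the order of the $\tau$, so $F_\infty\check v_\iota=\check v_{\bar\iota}$. At $(\rho,\iota)$, the period matrices of $\Res_{\RK/\rk}\RM$ and $\Res_{\RK/\rk}\mathbf 1$ differ by the diagonal matrix with entries $p_{\rho,\tau}$. Thus $\check\RM$ has periods $\prod_{\tau|_\rk=\iota}p_{\rho,\tau}$. The product of periods in \eqref{cplus} is therefore the same for $\chi$ and $\check\chi$, and the proposition follows.
\end{proof}

We shall deduce Theorem \ref{main} from Proposition \ref{period} and the following law. Its point is that $\xi$ and $\Omega$ depend neither on $\RK$ nor on $\chi$.

\begin{thm}\label{law}
Fix a CM field $\rk$, a CM type $\check\Phi$ of $\rk$, and $\sigma\in\Aut(\C)$. There exist $\xi\in\A_{\rk,\mathrm f}^\times$ and $\Omega\in(\C^\times)^{\CE_\rk}$ such that, for every triple $(\RK,\chi,\rho)$ as in Section \ref{sec:char} that gives rise to $(\rk,\check\Phi)$,
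\[
\sigma\bigl(\Lf(0,{}^\rho\chi)\bigr)
=\varepsilon(\sigma,\Phi)\cdot\Omega^{\check\mu}\cdot\sigma\rho(\check\chi(\xi))\cdot\Lf(0,{}^{\sigma\rho}\chi),
\qquad \Omega^{\check\mu}:=\prod_{\iota\in\CE_\rk}\Omega_\iota^{\check\mu_\iota}.
\]
\end{thm}

\section{The theta integral}

This section writes $\Lf(0,{}^\rho\chi)$ in terms of integrals of closed forms. Enumerate $\Phi$ in order as $\tau_1,\dots,\tau_g$. Let $x=(x_\tau)$ be the coordinates on $V:=\RK\otimes_\Q\C=\C^{\CE_\RK}$, and put
\[
z_j:=x_{\tau_j},\qquad w_j:=x_{\bar\tau_j},\qquad a_j:=-\mu_{\tau_j}\geq1,\qquad b_j:=\mu_{\bar\tau_j}\geq0.
\]
In multi-index notation, $x^\mu=w^b/z^a$. The map $z$ embeds every lattice of $\RK$ as a lattice of $\C^g$, and $w=\bar z$ on $\RK$.

\subsection{The Gaussian form}

On $V\times\R_{>0}^g$, with coordinates $(x,t)$, we use the differential $\RD:=\bar\partial_x+\od_t$. The word \emph{closed} will refer to $\RD$. Put $y_j:=t_j|z_j|^2$ and
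\begin{equation}\label{phi}
\varphi:=w^b\bigwedge_{j=1}^g\frac{(t_j\bar z_j)^{a_j-1}e^{-y_j}}{(a_j-1)!}\,\RD(t_j\bar z_j)
=x^\mu\bigwedge_{j=1}^g\frac{y_j^{a_j-1}e^{-y_j}}{(a_j-1)!}\,\RD y_j .
\end{equation}
Let $\gamma\in\CO_\RK^\times$ act by $x\mapsto\gamma x$ and $t_j\mapsto|\tau_j(\gamma)|^{-2}t_j$. The first expression in \eqref{phi} shows that $\varphi$ is smooth. The second, valid on a dense open set, shows that $\varphi$ is closed, and that it is invariant under the finite index subgroup of units with $\gamma^\mu=1$.

Write $t=ru$, where $r>0$ and $u$ lies in
\[
T:=\{u\in\R_{>0}^g:u_1\cdots u_g=1\}.
\]
Orient $T$ so that $(r,u)\mapsto t$ preserves orientation. The oriented manifold $T$ and the action of $\CO_\RK^\times$ on it depend only on the order of the places, and not on $\Phi$.

Decompose a form as $\alpha=\frac{\od r}{r}\wedge\alpha_1+\alpha_0$, with $\alpha_0$ and $\alpha_1$ free of $\od r$. We say that $\alpha$ \emph{decays} if the coefficients of $\alpha_0$ and $\alpha_1$, and all their derivatives in $(x,u)$, are $O(\min\{r,r^{-1}\})$ locally uniformly in $(x,u)$. In that case
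\[
I(\alpha):=\int_0^\infty\alpha_1\,\frac{\od r}{r}
\]
is a smooth form in $(x,u)$. If $\alpha$ is also closed, then $(\bar\partial_x+\od_u)\alpha_1=r\,\partial\alpha_0/\partial r$, and so $I(\alpha)$ is closed.

The form $\varphi$ decays where $z\neq0$, and
\begin{equation}\label{Iphi}
I(\varphi)|_{u=(1,\dots,1)}=w^b\prod_{j=1}^g\frac{(-\partial/\partial z_j)^{a_j-1}}{(a_j-1)!}\;\kappa,
\end{equation}
where
\[
\kappa:=\frac{(g-1)!}{\|z\|^{2g}}\sum_{j=1}^g(-1)^{j-1}\bar z_j\bigwedge_{i\neq j}\od\bar z_i
\]
is the Bochner--Martinelli form. Indeed, when $a=(1,\dots,1)$ and $b=0$, the restriction of $\varphi$ is $e^{-r\|z\|^2}\bigwedge_j(\bar z_j\,\od r+r\,\od\bar z_j)$, whose integral is $\kappa$. The general $\varphi$ is obtained from this one by applying the operator in \eqref{Iphi}.

\subsection{The theta form}

Call a locally constant function $f:\A_{\RK,\mathrm f}\to\Q$ \emph{admissible} if it is supported in a coset, not containing $0$, of an open compact subgroup, and has integral $0$. For every finite id\`ele $h$, the function $f_h:=f(h\,\cdot)$ is then admissible too.

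Let $f$ be admissible. Write the coset as $-\lambda_0+\widehat\Lambda_0$, where $\Lambda_0\subset\RK$ is a lattice with closure $\widehat\Lambda_0$, and $\lambda_0\in\RK\setminus\Lambda_0$. Put $\widetilde S:=\lambda_0+\Lambda_0$. Let $\Delta\subset\CO_\RK^\times$ be a torsion-free subgroup of finite index that fixes $f$ and on which $\gamma^\mu=1$. By Dirichlet's unit theorem, $\Delta\backslash T$ is a compact torus with fundamental group $\Delta$. For $\mathrm{Re}(s)$ large, define
\[
\zeta_\mu(s,f):=\frac1{[\CO_\RK^\times:\Delta]}\sum_{\lambda\in\RK^\times/\Delta}f(\lambda)\,\lambda^\mu\,\RN\lambda^{-s},
\]
which does not depend on $\Delta$. Define also the closed $\Delta$-invariant form
\[
\Theta(x,t):=\sum_{\lambda\in\RK}f(\lambda)\,\varphi(x+\lambda,t).
\]

\begin{lem}\label{theta}
\emph{(a)} The form $\Theta$ decays where $z\notin z(\widetilde S)$.

\emph{(b)} For $\lambda\in\widetilde S$, the form $\Theta-f(-\lambda)\varphi(x-\lambda,t)$ decays for $z$ in a neighborhood of $z(\lambda)$.

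\emph{(c)} The function $\zeta_\mu(s,f)$ is entire, and
\[
[\CO_\RK^\times:\Delta]\cdot\zeta_\mu(0,f)=\int_{\Delta\backslash T}I(\Theta)|_{x=0}.
\]
\end{lem}

\begin{proof}
Each coefficient of $\varphi_0$ and $\varphi_1$, and each of its derivatives in $(x,u)$, has the shape
\[
r^{a_1+\dots+a_g}\,P\,e^{-r\sum_ju_j|z_j|^2},
\]
where $P$ is a polynomial in $z,\bar z,w$ that depends smoothly on $u$. Hence, as $r\to\infty$, the forms in (a) and (b) are locally $O(e^{-cr})$ on the stated sets, for some $c>0$.

The function $\nu\mapsto f(\nu-\lambda_0)$ on $\Lambda_0$ is periodic with mean zero, so it is a finite linear combination of nontrivial characters. Poisson summation therefore turns each coefficient of $\Theta$ into a sum over a discrete set of \emph{nonzero} frequencies $\eta$. The terms are polynomials in $\eta$ and $r^{\pm1}$ times $e^{-Q_u(\eta)/r}$, with $Q_u$ positive definite. Thus $\Theta$ and its derivatives are $O(e^{-c/r})$ as $r\to0$, locally uniformly on all of $V\times T$. Since $\varphi$ and its derivatives are $O(r)$ as $r\to0$, we get (a) and (b).

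As $0\notin\widetilde S$, these estimates show that the left side of
\[
\int_{\Delta\backslash\R_{>0}^g}(t_1\cdots t_g)^s\,\Theta|_{x=0}
=\prod_{j=1}^g\frac{\Gamma(a_j+s)}{\Gamma(a_j)}\cdot\sum_{\lambda\in\RK^\times/\Delta}f(\lambda)\,\lambda^\mu\,\RN\lambda^{-s}
\]
is entire. For $\mathrm{Re}(s)$ large, the equality follows by unfolding and using the second expression in \eqref{phi}. Continuing it to $s=0$ gives (c).
\end{proof}

\subsection{The test function}

\begin{lem}\label{test}
There exist an admissible $f$, an open compact subgroup $W\subset\A_{\RK,\mathrm f}^\times$ and $\beta\in\RE^\times$ such that, for every $\rho\in\CE_\RE$,
\[
\rho(\beta)\cdot\Lf(0,{}^\rho\chi)=\sum_h\rho(\chi(h))\,\zeta_\mu(0,f_h).
\]
Here $h$ runs through any set of representatives of the finite group $\A_{\RK,\mathrm f}^\times/\RK^\times W$.
\end{lem}

\begin{proof}
Let $\mathfrak f$ be the conductor of $\chi$. By criticality, neither $\mu$ nor $\mu+(1,\dots,1)$ is zero. A Hecke character that equals $1$ at almost all primes is trivial. Hence there are distinct primes $\mathfrak p,\mathfrak q\nmid\mathfrak f$ with $\chi(\mathfrak p)\neq1$ and $\chi(\mathfrak q)\RN\mathfrak q\neq1$. Writing $\mathbf 1_X$ for the characteristic function of $X$, put
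\[
f:=\mathbf 1_{1+\mathfrak{fp}\widehat\CO_\RK}\cdot\bigl(1-\RN\mathfrak q\cdot\mathbf 1_{\mathfrak q\widehat\CO_\RK}\bigr),
\qquad W:=\widehat\CO_\RK^\times\cap(1+\mathfrak{fp}\widehat\CO_\RK).
\]
Then $f$ is admissible. For $\mathrm{Re}(s)$ large, sum $f(h)\rho(\chi(h))|h|^s$ over $h\in\A_{\RK,\mathrm f}^\times/W$, where $|h|$ is the id\`ele norm. Computed as an Euler product, the sum is
\[
\bigl(1-\rho(\chi(\mathfrak p))\RN\mathfrak p^{-s}\bigr)\bigl(1-\rho(\chi(\mathfrak q))\RN\mathfrak q^{1-s}\bigr)\,\Lf(s,{}^\rho\chi).
\]
Computed along $\RK^\times$-orbits with the help of \eqref{type}, it is
\[
[\CO_\RK^\times:\RK^\times\cap W]\sum_{h\in\A_{\RK,\mathrm f}^\times/\RK^\times W}\rho(\chi(h))\,|h|^s\,\zeta_\mu(s,f_h).
\]
Now continue both expressions to $s=0$.
\end{proof}

\section{The residue class}\label{sec:class}

This section describes $\zeta_\mu(0,f)$ in purely algebraic terms, for every admissible $f$.

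\subsection{The universal vector extension}

Recall that the universal vector extension of a complex abelian variety $A$ is a commutative algebraic group $A^\natural$ with a surjection $\pi:A^\natural\to A$ whose kernel is a vector group. It is functorial in $A$ and commutes with products and with change of the base field. Moreover, functorially in $A$,
\begin{equation}\label{uve}
A^\natural(\C)=\RH_1(A,\C)/\RH_1(A,\Z)
\end{equation}
as complex Lie groups, and $\pi$ is induced by the natural map $\RH_1(A,\C)\to\mathrm{Lie}(A)$. See \cite[Chapter I]{MM74} and \cite[10.1.7 and 10.1.8]{De74}.

Choose a lattice $\Lambda\subset\Lambda_0$ such that $f$ is $\Lambda$-periodic. The torus $A:=\C^g/z(\Lambda)$ is an abelian variety, since it is isogenous to the $n$-th power of the CM abelian variety $\C^{\check\Phi}/\CO_\rk$. By \eqref{uve},
\[
A^\natural(\C)=V/\Lambda,\qquad\pi(z,w)=z,
\]
and both $A$ and $A^\natural$ have torsion subgroup $\RK/\Lambda$.

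Put $m:=b_1+\dots+b_g$. Let $\CF\subset\pi_*\CO_{A^\natural}$ be the sheaf of functions of degree at most $m$ on the fibers of $\pi$. It is an algebraic vector bundle on $A$. Its holomorphic sections are locally the polynomials of degree at most $m$ in $w$ with coefficients holomorphic in $z$. The graded pieces of its filtration by degree are sums of copies of $\CO_A$, with the monomials in $w$ as translation invariant bases.

Put
\[
S:=\widetilde S/\Lambda,\qquad C:=\Lambda_0/\Lambda,\qquad U:=A\setminus S,
\]
so that $0\in U$. Shrink $\Delta$ so that it preserves $\Lambda$ and fixes $S$ pointwise. It then fixes $C$ pointwise as well. Hence $\Delta\times C$ acts on $A^\natural$, $A$, $U$ and $\CF$, with $C$ acting by translations.

\subsection{Cohomology and residues}

We use sheaf cohomology in both the Zariski and the classical topology. In the latter, $\CF$ means the sheaf of holomorphic sections. In both, the local cohomology $\RH^q_S(A,\CF)$ vanishes for $q<g$. Algebraically this holds because $\CF$ has depth $g$. Analytically it follows from Laurent expansion in the \v Cech complex of the covering $\{z_j\neq0\}_{1\leq j\leq g}$ of a punctured polydisc.

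Algebraic local cohomology at $0$ is unchanged when $\CO_{A,0}$ is replaced by the ring of convergent, or of formal, power series in $z$. So $x^\mu=w^b/z^a$, viewed as a \v Cech $(g-1)$-cocycle for the ordered covering $\{z_j\neq0\}_j$, has as its coboundary an algebraic class
\[
[x^\mu]\in\RH^g_{\{0\}}(A,\CF).
\]
Its image in analytic local cohomology is given by the same cocycle. The class is $\Delta$-invariant, and reordering the covering multiplies it by the sign of the permutation. Let $[x^\mu]_\lambda$ be its translate to a torsion point $\lambda$.

For a $\C[C]$-module $N$, let $N^\circ$ be the kernel of the sum of all elements of $C$. The functor $N\mapsto N^\circ$ is exact. Since $f$ has integral zero,
\[
R_\mu(f):=\sum_{\lambda\in S}f(-\lambda)\,[x^\mu]_\lambda\ \in\ \bigl(\RH^g_S(A,\CF)^\circ\bigr)^\Delta.
\]

Let $\RH^q(U,\Delta;\CF)$ be equivariant cohomology, that is, the derived functor of $\Delta$-invariant sections on $U$. By \cite[Section 5.2]{Gr57} there is a natural spectral sequence
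\begin{equation}\label{ss}
\RH^p(\Delta,\RH^q(U,\CF))\Longrightarrow\RH^{p+q}(U,\Delta;\CF).
\end{equation}
Forgetting $\Delta$ and then taking the coboundary to local cohomology defines
\[
\res:\RH^{g-1}(U,\Delta;\CF)^\circ\longrightarrow\bigl(\RH^g_S(A,\CF)^\circ\bigr)^\Delta.
\]

\begin{lem}\label{residue}
In both topologies, $\res$ is an isomorphism.
\end{lem}

\begin{proof}
Translations act trivially on $\RH^q(A,\CO_A)$: this space is the same in both topologies by GAGA, and it is spanned by constant $(0,q)$-forms. The filtration of $\CF$ by degree now gives $\RH^q(A,\CF)^\circ=0$ for all $q$. By the long exact sequence of local cohomology,
\[
\RH^q(U,\CF)^\circ\cong\RH^{q+1}_S(A,\CF)^\circ,
\]
which vanishes for $q<g-1$. The lemma follows by applying $(\,\cdot\,)^\circ$ to \eqref{ss}.
\end{proof}

\subsection{The value at the origin}

Evaluation of functions at the $\Delta$-fixed point $0\in A^\natural$, followed by pairing with the fundamental class of $\Delta\backslash T$, defines
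\[
\ev:\RH^{g-1}(U,\Delta;\CF)\longrightarrow\RH^{g-1}(\Delta,\C)=\RH^{g-1}(\Delta\backslash T,\C)\longrightarrow\C.
\]
In this subsection, $\pm$ denotes a sign that depends only on $g$.

\begin{prp}\label{value}
With cohomology taken in the Zariski topology,
\[
\ev\bigl(\res^{-1}R_\mu(f)\bigr)=\pm[\CO_\RK^\times:\Delta]\cdot\zeta_\mu(0,f).
\]
\end{prp}

\begin{proof}
The natural maps from Zariski to classical cohomology commute with $\res$, $\ev$ and the action of $C$. By Lemma \ref{residue}, we may therefore compute the left side in the classical topology.

For an open set $Y\subset A$, let $\CA^q(Y)$ be the space of smooth $q$-forms on $\pi^{-1}(Y)\times T$ that involve only the $\od\bar z_j$ and $\od u_j$, and whose coefficients are polynomials of degree at most $m$ in $w$. Give $\CA^\bullet$ the differential $\RD$. By the Poincar\'e lemma on $T\cong\R^{g-1}$, restriction to $u=(1,\dots,1)$ is a quasi-isomorphism from $\CA^\bullet$ to the Dolbeault complex of $\CF$. So $\CA^\bullet$ is a $(\Delta\times C)$-equivariant resolution of $\CF$.

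Consequently, a closed $\Delta$-invariant form $\Psi\in\CA^{g-1}(U)$ has a class $[\Psi]$ in $\RH^{g-1}(U,\Delta;\CF)$. The image of $[\Psi]$ in $\RH^{g-1}(U,\CF)$ is the Dolbeault class of $\Psi|_{u=(1,\dots,1)}$. Restriction to $x=0$ maps $\CA^\bullet$ equivariantly to the de Rham complex of $T$, so
\[
\ev[\Psi]=\pm\int_{\Delta\backslash T}\Psi|_{x=0}.
\]

By Lemma \ref{theta}(a) we may take $\Psi:=I(\Theta)$. The sum of the $C$-translates of $f$ is zero. The same then holds for $\Psi$, so $[\Psi]\in\RH^{g-1}(U,\Delta;\CF)^\circ$. By Lemma \ref{theta}(c), it remains to prove that $\res[\Psi]=\pm R_\mu(f)$.

Near $\lambda\in S$, Lemma \ref{theta}(b) shows that $\Psi$ differs from $f(-\lambda)I(\varphi)(x-\lambda)$ by a closed form that is smooth across $\lambda$. Such a form has no residue. We are thus reduced to showing that the form \eqref{Iphi} corresponds to the \v Cech cocycle $\pm x^\mu$ on a punctured polydisc.

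It is classical that $\kappa$ corresponds to $\pm1/(z_1\cdots z_g)$ under the Dolbeault isomorphism \cite[Chapter 5, Section 1]{GH78}. Explicitly, the partition of unity $\psi_j:=|z_j|^2/\|z\|^2$ turns that cocycle, up to sign, into
\[
(g-1)!\,\frac{\bar\partial\psi_2\wedge\dots\wedge\bar\partial\psi_g}{z_1\cdots z_g}=\kappa.
\]
The operator in \eqref{Iphi} commutes with $\bar\partial$, hence with the Dolbeault isomorphism, and it sends $1/(z_1\cdots z_g)$ to $w^b/z^a=x^\mu$. This finishes the proof.
\end{proof}

\section{Residue classes and Hecke L-values}

We now conjugate Proposition \ref{value} by $\sigma\in\Aut(\C)$. For a complex variety $X$, put $X':=X\otimes_{\C,\sigma}\C$. The projection $X'\to X$ is an isomorphism of abstract schemes. It gives a bijection $P\mapsto{}^\sigma P$ from $X(\C)$ to $X'(\C)$, and a $\sigma$-linear bijection $F\mapsto{}^\sigma F$ on regular or formal functions. For regular functions, ${}^\sigma F({}^\sigma P)=\sigma(F(P))$.

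\subsection{$\Aut(\C)$-action on CM abelian varieties}

We construct $\xi$ and $\Omega$ from $\rk$, $\check\Phi$ and $\sigma$ alone. Let $B:=\C^{\check\Phi}/\CO_\rk$. The ring $\CO_\rk$ acts on $B$ and hence on $B'$, and it acts on $\mathrm{Lie}(B')$ through the embeddings in $\sigma\check\Phi$. The $\CO_\rk$-module $\RH_1(B',\Z)$ is torsion-free of rank one. Identify it with a fractional ideal $\mathfrak a$. By \eqref{uve},
\[
B^\natural(\C)=(\rk\otimes_\Q\C)/\CO_\rk,\qquad
(B^\natural)'(\C)=(\rk\otimes_\Q\C)/\mathfrak a,\qquad
B'(\C)=\C^{\sigma\check\Phi}/\mathfrak a.
\]

On torsion points, conjugation is an $\CO_\rk$-linear bijection $\rk/\CO_\rk\to\rk/\mathfrak a$. At each prime, such a map is multiplication by a local generator of $\mathfrak a$. So there is $\xi\in\A_{\rk,\mathrm f}^\times$ with $\xi\widehat\CO_\rk=\widehat{\mathfrak a}$ and
\begin{equation}\label{xi}
{}^\sigma P=\xi P\qquad(P\in\rk/\CO_\rk).
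\end{equation}

Regard the coordinates $x_\iota$ of $\rk\otimes_\Q\C$ as formal functions at the origins of $B^\natural$ and $(B^\natural)'$. Up to a scalar, $x_\iota$ is the only power series $F$ with $F(\alpha x)=\iota(\alpha)F(x)$ for all $\alpha\in\CO_\rk$, since the case $\alpha=2$ already forces $F$ to be linear. Conjugation is $\sigma$-linear and commutes with $\CO_\rk$. So there are $\Omega_\iota\in\C^\times$ with
\begin{equation}\label{Omega}
{}^\sigma x_\iota=\Omega_\iota\,x_{\sigma\iota}\qquad(\iota\in\CE_\rk).
\end{equation}

\subsection{$\Aut(\C)$-equivariance of the residue class}

\begin{prp}\label{equiv}
For every admissible $f$,
\[
\sigma\bigl(\zeta_\mu(0,f)\bigr)=\varepsilon(\sigma,\Phi)\cdot\Omega^{\check\mu}\cdot\zeta_{\sigma\mu}(0,f_{\xi^{-1}}).
\]
\end{prp}

\begin{proof}
Choose a $\rk$-basis $e_1,\dots,e_n$ of $\RK$. After multiplying it by a suitable integer, we may take $\Lambda=\bigoplus_i\CO_\rk e_i$ in Section \ref{sec:class}. Then $A=B^n$. Hence
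\[
(A^\natural)'(\C)=V/\Lambda',\qquad A'(\C)=\C^{\sigma\Phi}/\Lambda',\qquad\text{where }\Lambda':=\bigoplus_i\mathfrak a e_i.
\]
We record the effect of conjugation on units, torsion points and coordinates.
\begin{itemize}
\item A unit $\gamma\in\Delta$ acts on $A^\natural=(B^\natural)^n$ by its matrix in $\mathrm{GL}_n(\CO_\rk)$. The conjugate automorphism has the same matrix, so it is multiplication by $\gamma$ on $V/\Lambda'$.
\item By \eqref{xi}, the map $\RK/\Lambda\to\RK/\Lambda'$ on torsion points is multiplication by $\xi$.
\item Let $\iota=\tau|_\rk$. Then $x_\tau=\sum_i\tau(e_i)\,x_\iota^{(i)}$, where $x_\iota^{(i)}$ is the coordinate $x_\iota$ on the $i$-th factor. So \eqref{Omega} gives ${}^\sigma x_\tau=\Omega_\iota\,x_{\sigma\tau}$.
\end{itemize}

By the first two points, conjugation carries the objects $A$, $\CF$, $S$, $C$, $U$ attached to $(\mu,f)$ to objects of the same kind attached to $(\sigma\mu,f_{\xi^{-1}})$, with the same group $\Delta$. It induces $\sigma$-linear isomorphisms on Zariski cohomology that commute with $\res$. They also commute with $\ev$, because both evaluation maps use the same integral class in $\RH_{g-1}(\Delta,\Z)$.

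By the third point, the cocycle $x^\mu$ is carried to $\Omega^{\check\mu}x^{\sigma\mu}$ on the covering $\{x_{\sigma\tau_j}\neq0\}_{1\leq j\leq g}$. Putting this covering in the order of $\sigma\Phi$ introduces the sign $\varepsilon(\sigma,\Phi)$. Since $f$ takes rational values, $R_\mu(f)$ is carried to
\[
\varepsilon(\sigma,\Phi)\,\Omega^{\check\mu}\sum_{\lambda\in S}f(-\lambda)\,[x^{\sigma\mu}]_{\xi\lambda}
=\varepsilon(\sigma,\Phi)\,\Omega^{\check\mu}\,R_{\sigma\mu}(f_{\xi^{-1}}).
\]
Apply $\ev\circ\res^{-1}$ and use Proposition \ref{value} on both sides. The factor $\pm[\CO_\RK^\times:\Delta]$ is the same rational number on both sides, and it cancels.
\end{proof}

\subsection{Proof of the main theorem}

We first prove Theorem \ref{law}. Apply $\sigma$ to the formula of Lemma \ref{test}. By Proposition \ref{equiv},
\[
\sigma\rho(\beta)\cdot\sigma\bigl(\Lf(0,{}^\rho\chi)\bigr)
=\varepsilon(\sigma,\Phi)\,\Omega^{\check\mu}\sum_h\sigma\rho(\chi(h))\,\zeta_{\sigma\mu}(0,f_{h\xi^{-1}}).
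\]
The id\`eles $h\xi^{-1}$ again form a set of representatives. By Lemma \ref{test} for $\sigma\rho$, the sum equals
\[
\sigma\rho(\chi(\xi))\cdot\sigma\rho(\beta)\cdot\Lf(0,{}^{\sigma\rho}\chi).
\]
As $\xi$ is an id\`ele of $\rk$, we have $\chi(\xi)=\check\chi(\xi)$. Cancelling $\sigma\rho(\beta)$ proves Theorem \ref{law}.

Theorem \ref{main} is trivial for $n=1$, so let $n>1$. Apply Theorem \ref{law} to $(\RK,\chi,\rho)$ and to $(\rk,\check\chi,\rho)$. The nonzero factor $\Omega^{\check\mu}\cdot\sigma\rho(\check\chi(\xi))$ is the same in both formulas. Dividing one by the other gives
\[
\sigma\left(\frac{\Lf(0,{}^\rho\chi)}{\Lf(0,{}^\rho\check\chi)}\right)
=\varepsilon(\sigma,\Phi)\,\varepsilon(\sigma,\check\Phi)\cdot
\frac{\Lf(0,{}^{\sigma\rho}\chi)}{\Lf(0,{}^{\sigma\rho}\check\chi)}.
\]
By Proposition \ref{period}, the quotient of periods transforms by the same sign. Hence the components $X_\rho$ of the element in \eqref{quotient} satisfy $\sigma(X_\rho)=X_{\sigma\rho}$ for all $\rho$ and $\sigma$. This says that the element is fixed by $\Aut(\C)$ acting on the second factor of $\RE\otimes_\Q\C$, so it lies in $\RE$. \qed

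\end{document}
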